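# Cluster Sizes in Multivariate Heavy-Tailed Hawkes Processes: Exact Asymptotics on the Whole Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine, up to a factor $1+o(1)$, the probability that the cluster size vector of a multivariate heavy-tailed Hawkes process equals any given large lattice point. The result holds for multi-type branching processes with independent offspring coordinates and regularly varying offspring probabilities. It is uniform over the lattice and over the initial population, and it allows any mean matrix. It therefore gives exact asymptotics for every set far from the origin, whether its probability is polynomially or exponentially small. Without the local regularity assumption, we also find the sharp threshold for hidden regular variation of sub-critical clusters in Cartesian coordinates. Beyond this threshold, fluctuations amplified by one very large jump outweigh multiple big jumps, and we compute their exact contribution. The proofs factorize the law of the cluster into one-dimensional probabilities and a sum over trees.

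## 1 Introduction

In a multivariate Hawkes process each event raises the rate of later events of several types, so one shock can grow into a large cascade. Such processes are standard models of contagion in finance, seismology and epidemiology. By the cluster representation [15], a cascade is a multi-type branching process. The vector $S_j$ that counts by type the events in a cluster with a type-$j$ ancestor satisfies

$$
S_j\overset{\mathcal D}{=}e_j+\sum_{k=1}^d\sum_{m=1}^{B_{k\leftarrow j}}S_k^{(m)} .\tag{1.1}
$$

Here $e_j$ is the $j$th unit vector, $B_{k\leftarrow j}$ is the number of type-$k$ children of the ancestor, and the $S_k^{(m)}$ are independent copies of $S_k$.

We ask how likely a cluster is to have a given large size and composition when the $B_{k\leftarrow j}$ have power-law tails. Events caused by one large family are treated in [2, 3, 17]. Blanchet, Laeven, Wang and Zwart [7] went beyond that regime. In the sub-critical case they attached an index $\alpha(J)$ to the cone spanned by $\{\mathbf ES_k:k\in J\}$ and proved, for continuity sets $A$, that

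$$
\mathbf P(S_i\in uA)=\big(\mathbf C_i^J(A)+o(1)\big)\lambda_J(u),\qquad u\to\infty,\tag{1.2}
$$

where $\lambda_J$ is regularly varying with index $-\alpha(J)$. This result underlies their sample path large deviations for Hawkes processes [8].

The set $A$ in (1.2) must stay away from the origin and, *in angle*, from every other cone of equal or smaller index. A counterexample in [7] shows that a positive distance is not enough, although that is the usual condition for hidden regular variation [19]. The true asymptotics near the cones were left open. Outside the largest cone, [7] gives only super-polynomial decay. Point probabilities are not covered.

Three lines of work bear on these questions.

- *Pruning of large families* [7] locates the cluster up to an error that is a small multiple of its total size. Finer events, and exponentially rare ones, are out of its reach.
- *Multivariate Lagrange inversion* [14] and its probabilistic form [10] express the law of the total progeny through random walks and a determinant. They have given asymptotics at interior saddle points [4] and local limits of critical trees [1]. The closest work of this kind is that of Hoogendijk, Kryven and Versendaal [16]. They use the positivity of the tree expansion and a factorization over coordinates to obtain logarithmic asymptotics under exponential moments.
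- *Local large deviations for one-dimensional i.i.d. sums* are well understood. See [11] for the big-jump range, [5, 12] for the Gaussian transition, [18] for lower deviations, and [21] for the classical integral estimates. We use the truncation and tilting arguments of these papers. Our sums mix several tail indices in arbitrary proportions, and we also need to know how a conditioned sum is shared among its components.

Our main result, Theorem 3.1, has the form

$$
\mathbf P(S=n)\sim(\text{explicit sum over trees})\times f_1\cdots f_d,\qquad \|n\|\to\infty .\tag{1.3}
$$

Each $f_k$ is a saddle-point term, a stable or Gaussian density, or a big-jump term plus a Gaussian term. There is no restriction on how $n$ tends to infinity. Theorem 3.2 adds to (1.2) the fluctuations around each cone. Theorem 3.3 shows that angular separation can be dropped when $\alpha(J)$ is below

$$
\alpha_c=\alpha_{(1)}\min\{\alpha_{(2)},2\},
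$$

and cannot be dropped when $\alpha(J)$ is above it. Here $\alpha_{(1)}\le\alpha_{(2)}$ are the two smallest indices $\alpha(\{k\})$. The same theorem gives the exact asymptotics in the counterexample of [7].

Section 2 derives the product formula behind (1.3). Section 3 states the results and the proof strategy, and Section 4 contains the proofs. The Appendix contains a determinant identity and the theorem tree.

## 2 Row Sums and the Lagrange–Good Formula

Write $[d]=\{1,\dots,d\}$, let $\|\cdot\|$ be the $L_1$ norm, and let $x^\pm=\max\{\pm x,0\}$. The class of regularly varying functions of index $\rho$ is $\mathcal{RV}_\rho$. We use Potter's bounds, Karamata's theorem and the uniform convergence theorem as in [6]. Positive constants $c,C$ may change from line to line.

Let $p_{kj}(x)=\mathbf P(B_{k\leftarrow j}=\lceil x\rceil)$, $m_{kj}=\mathbf EB_{k\leftarrow j}$ and $M=(m_{kj})$. For $r\in\mathbb Z_+^d\setminus\{0\}$, let $S^r$ be the total progeny of $r_j$ ancestors of each type $j$, ancestors included. Thus $S_i=S^{e_i}$. In this section we assume that the coordinates of each offspring vector are independent and that $p_{kj}(0)p_{kj}(1)>0$.

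### 2.1 Row Sums and Trees

Take independent copies $B^{(m)}_{k\leftarrow j}$. For $n\in\mathbb Z_+^d$, set

$$
K_{kj}(n)=\sum_{m=1}^{n_j}B^{(m)}_{k\leftarrow j},\qquad Y_k(n)=\sum_{j\in[d]}K_{kj}(n).
$$

We call $Y_k(n)$ the $k$th *row sum*.

For $L\subseteq[d]$, let $\mathcal T(L)$ be the set of maps $\mathsf T:L\to L\cup\{0\}$ without cycles or fixed points. These are the trees on $L\cup\{0\}$ rooted at $0$. For any array $(H_{kj})_{k\in L,\,j\in L\cup\{0\}}$, the matrix-tree theorem [20] states that

$$
\Delta_L(H):=\sum_{\mathsf T\in\mathcal T(L)}\prod_{k\in L}H_{k,\mathsf T(k)}
=\det\Big(\delta_{kj}\sum_{l\in L\cup\{0\}}H_{kl}-H_{kj}\Big)_{k,j\in L}.\tag{2.1}
$$

### 2.2 A Product Formula

Suppose that formal power series satisfy $G_j(z)=z_j\phi_j(G(z))$ with $\phi_j(0)\ne0$. Good's formula [14] states that

$$
[z^n]\,G(z)^r=[z^{n-r}]\,\phi(z)^n\det\Big(\delta_{kj}-\frac{z_k\partial_k\phi_j(z)}{\phi_j(z)}\Big)_{k,j\in[d]}.\tag{2.2}
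$$

The following consequence is also a summed form of the identity of Chaumont and Liu [10].

**Lemma 2.1.** *Let $0\neq r\le n$, $v=n-r$ and $L=\{j:n_j>0\}$. Set $\bar K_{k0}=r_k$ and $\bar K_{kj}=\mathbf E[K_{kj}(n)\mid Y_k(n)=v_k]$. Then*

$$
\mathbf P(S^r=n)=\frac{\Delta_L(\bar K)}{\prod_{k\in L}n_k}\prod_{k\in[d]}\mathbf P\big(Y_k(n)=v_k\big),\tag{2.3}
$$

*and the fraction is at most one.*

*Proof.* Let $\phi_{kj}$ be the generating function of $B_{k\leftarrow j}$. By (1.1), formula (2.2) applies to $G_j(z)=\mathbf E[z^{S_j};\|S_j\|<\infty]$ and $\phi_j(z)=\prod_k\phi_{kj}(z_k)$. Row $k$ of the matrix in (2.2) depends only on $z_k$. Hence $\mathbf P(S^r=n)$ is the determinant with entries

$$
[z_k^{v_k}]\Big(\delta_{kj}-\frac{z_k\phi_{kj}'(z_k)}{\phi_{kj}(z_k)}\Big)\prod_l\phi_{kl}(z_k)^{n_l}.
$$

If $k\notin L$, then $v_k=0$ and the entry is $\delta_{kj}\mathbf P(Y_k=0)$. If $k,j\in L$, the entry is $(\delta_{kj}-\bar K_{kj}/n_j)\mathbf P(Y_k=v_k)$. Row $k$ of $\bar K$ sums to $n_k$, so (2.1) gives (2.3). Finally, $\Delta_L(\bar K)$ is at most the product of these row sums. ∎

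## 3 Exact Asymptotics of $S^r$

Section 3.1 states the local theorem and two results on hidden regular variation. Section 3.2 explains how they are proved.

### 3.1 Main Results

**Assumption 1 (Independence and Aperiodicity).** For each $j$, the variables $B_{1\leftarrow j},\dots,B_{d\leftarrow j}$ are independent. Moreover, $p_{kj}(0)p_{kj}(1)>0$ for all $k,j$.

**Assumption 2 (Heavy Tails).** For all $k,j$, we have $\mathbf P(B_{k\leftarrow j}>x)\in\mathcal{RV}_{-\alpha_{kj}}$ with $\alpha_{kj}\in(1,\infty)$.

**Assumption 3 (Local Regularity).** For all $k,j$, we have $p_{kj}\in\mathcal{RV}_{-1-\alpha_{kj}}$.

Fix $0\ne r\le n$ and put $v=n-r$. The deviation required of row $k$, and its natural scale, are

$$
y_k=v_k-\sum_jm_{kj}n_j,\qquad
a_k=a_k(n)=\sup\Big\{x\ge0:\sum_jn_j\mathbf E[B_{k\leftarrow j}^2;B_{k\leftarrow j}\le x]\ge x^2\Big\}.
$$

Define also

$$
\tau_{kj}=\frac{n_j}{a_k^2}\mathbf E\big[(B_{k\leftarrow j}-m_{kj})^2;B_{k\leftarrow j}\le a_k\big],\qquad
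\sigma_k^2=a_k^2\sum_j\tau_{kj},\qquad
\Lambda_{kj}(\theta)=\log\mathbf Ee^{\theta B_{k\leftarrow j}}.
$$

For $\alpha\in(1,2)$, let $Z_\alpha$ be the centered stable process with Lévy measure $(2-\alpha)w^{-1-\alpha}dw$ on $(0,\infty)$. For $\alpha\ge2$, let $Z_\alpha$ be standard Brownian motion. For $\tau\in\mathbb R^d_+\setminus\{0\}$, let $g_k(\tau,\cdot)$ be the density of the sum of independent variables $Z_{\alpha_{kj}}(\tau_j)$, $j\in[d]$. This density is positive and jointly continuous.

Given a threshold $R\ge1$, define a factor $f_k$ and effective means $m_{kj}^*$ as follows.

- **Lower zone, $y_k<-Ra_k$.** If $v_k>0$, let $\theta<0$ solve $\sum_jn_j\Lambda_{kj}'(\theta)=v_k$, and put $D=\sum_jn_j\Lambda_{kj}''(\theta)$. Set
$$
f_k=\exp\Big(\sum_jn_j\Lambda_{kj}(\theta)-\theta v_k\Big)\frac{D^De^{-D}}{\Gamma(D+1)},\qquad m_{kj}^*=\Lambda'_{kj}(\theta).
$$
If $v_k=0$, set $f_k=\prod_jp_{kj}(0)^{n_j}$ and $m^*_{kj}=0$.

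- **Central zone, $|y_k|\le Ra_k$.** Set
$$
f_k=a_k^{-1}g_k\big((\tau_{kj})_j,\,y_k/a_k\big),\qquad m_{kj}^*=m_{kj}.
$$

- **Upper zone, $y_k>Ra_k$.** Set
$$
f_k=\sum_jn_jp_{kj}(y_k)+\frac{e^{-y_k^2/(2\sigma_k^2)}}{\sqrt{2\pi}\,\sigma_k},\qquad m_{kj}^*=m_{kj}+\frac{y_kp_{kj}(y_k)}{f_k}.
$$

With $L=\{j:n_j>0\}$, $K^*_{k0}=r_k$ and $K^*_{kj}=n_jm^*_{kj}$, put

$$
Q_R(r,n)=\frac{\Delta_L(K^*)}{\prod_{k\in L}n_k}\prod_{k\in[d]}f_k>0 .
$$

**Theorem 3.1.** *Under Assumptions 1–3,*

$$
\lim_{R\to\infty}\ \limsup_{N\to\infty}\ \sup_{\|n\|\ge N}\ \sup_{0\ne r\le n}\left|\frac{\mathbf P(S^r=n)}{Q_R(r,n)}-1\right|=0 .
$$

The next two theorems do not use Assumption 3. They concern the sub-critical setting of [7].

**Assumption 4 (Sub-Criticality and Dominant Parents).** The spectral radius of $M$ is less than one. For each $k$, the minimum $\alpha_k=\min_j\alpha_{kj}$ is attained at a single index $l^*(k)$.

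Let $\bar s_k=\mathbf ES_k=(I-M)^{-1}e_k$, with coordinates $\bar s_{k,j}>0$. Fix $i$ and set

$$
W=(I-M)S_i-e_i,\qquad\text{so that}\qquad S_i=\bar s_i+\sum_kW_k\bar s_k .
$$

Write $\bar F_k(x)=\mathbf P(B_{k\leftarrow l^*(k)}>x)$ and $\beta_k=\min\{\alpha_k,2\}$. For real $N$, write $a_k(N)=a_k((N,\dots,N))$. This function belongs to $\mathcal{RV}_{1/\beta_k}$. Let $\upsilon_k$ be the vector with coordinates

$$
\upsilon_{kj}=\lim_{x\to\infty}\frac{\mathbf E[(B_{k\leftarrow j}-m_{kj})^2;B_{k\leftarrow j}\le x]}{\sum_l\mathbf E[B_{k\leftarrow l}^2;B_{k\leftarrow l}\le x]} .
$$

If some variance in row $k$ is infinite, then $\upsilon_k=e_{l^*(k)}$.

For non-empty $J\subseteq[d]$ and $w\in(0,\infty)^J$, define

$$
\alpha(J)=1+\sum_{k\in J}(\alpha_k-1),\qquad \lambda_J(N)=\frac1N\prod_{k\in J}N\bar F_k(N),\qquad x(w)=\sum_{k\in J}w_k\bar s_k,
$$

$$
h_{i,J}(w)=\sum_{\mathsf T}\prod_{k\in J}w_{\mathsf T(k)}\,\bar s_{\mathsf T(k),l^*(k)} .\tag{3.1}
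$$

The sum in (3.1) runs over those $\mathsf T\in\mathcal T(J)$ that map exactly one element to $0$, with the conventions $w_0=1$ and $\bar s_0=\bar s_i$. Let $\nu_k(dw)=\alpha_kw^{-1-\alpha_k}dw$ on $(0,\infty)$. Let $\mathbf C_i^J$ be the image of $h_{i,J}(w)\prod_{k\in J}\nu_k(dw_k)$ under $w\mapsto x(w)$.

**Theorem 3.2.** *Let Assumptions 1, 2 and 4 hold, and set*

$$
W^{J,N}=\big((W_k/N)_{k\in J},\,(W_k/a_k(N))_{k\notin J}\big).
$$

*As $N\to\infty$, the measures $\lambda_J(N)^{-1}\mathbf P(W^{J,N}\in\cdot)$ converge vaguely on $(0,\infty)^J\times\mathbb R^{[d]\setminus J}$ to*

$$
h_{i,J}(w)\prod_{k\in J}\nu_k(dw_k)\prod_{k\notin J}\mathbf P\big(Z_{\alpha_k}(\upsilon_k\cdot x(w))\in dz_k\big).
$$

Let $\mathbb R^d(J)$ be the closed cone spanned by $\{\bar s_k:k\in J\}$, with $\mathbb R^d(\emptyset)=\{0\}$ and $\alpha(\emptyset)=0$. Let $\mathbb R^d_\leqslant(J)$ be the union of the cones $\mathbb R^d(L)$ with $L\ne J$ and $\alpha(L)\le\alpha(J)$. For $d\ge2$, put

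$$
\alpha_c=\min_{k\ne j}\alpha_k\beta_j=\alpha_{(1)}\min\{\alpha_{(2)},2\}.
$$

**Theorem 3.3.** *Let $d\ge2$, and let Assumptions 1, 2 and 4 hold.*

*(i) Let $b_j\in\mathcal{RV}_{\beta_j}$ satisfy $a_j(b_j(u))\sim u$, and set*

$$
E_j(u)=\sum_{k\ne j}\bar s_{i,l^*(k)}\,(\upsilon_j\cdot\bar s_k)^{\alpha_k}\,\mathbf E\big[(Z_{\alpha_j}(1)^-)^{\alpha_k\beta_j}\big]\,\bar F_k(b_j(u)).
$$

*Then, as $u\to\infty$,*

$$
\mathbf P(W_j<-u)\sim E_j(u),\qquad \mathbf P(W_j>u)\sim\bar s_{i,l^*(j)}\bar F_j(u)+E_j(u).
$$

*(ii) If $\alpha(J)<\alpha_c$, then every Borel set $A\subseteq\mathbb R_+^d$ at positive distance from $\mathbb R^d_\leqslant(J)$ satisfies*

$$
\mathbf C_i^J(A^\circ)\le\liminf_{u\to\infty}\frac{\mathbf P(S_i\in uA)}{\lambda_J(u)}\le\limsup_{u\to\infty}\frac{\mathbf P(S_i\in uA)}{\lambda_J(u)}\le\mathbf C_i^J(\bar A)<\infty .\tag{3.2}
$$

*(iii) If $\alpha(J)>\alpha_c$, then there is such a set with $\mathbf C_i^J(\bar A)=0$ and $\mathbf P(S_i\in uA)/\lambda_J(u)\to\infty$.*

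**Remark 1 (Arbitrary Sets).** The error in Theorem 3.1 is relative and uniform, so it survives summation. Given $\epsilon>0$, there are $R,N$ such that $\mathbf P(S^r\in A)$ is within a factor $1\pm\epsilon$ of $\sum_{n\in A,\,n\ge r}Q_R(r,n)$ for every $r$ and every $A\subseteq\{n\in\mathbb Z_+^d:\|n\|\ge N\}$. No separation or regularity of $A$ is required.

**Remark 2 (Outside the Cones).** Add Assumption 4 to Theorem 3.1. Suppose that $n/N\to x\in(0,\infty)^d$, and that $(I-M)x$ is positive on $J$ and negative elsewhere. Then

$$
\mathbf P(S_i=n)\sim C_i(x)\,N^{-1-(d-|J|)/2}\prod_{k\in J}\bar F_k(N)\prod_{k\notin J}\inf_{\theta\le0}\mathbf Ee^{\theta(Y_k(n)-v_k)},
$$

where $C_i(x)>0$ is read off from $Q_R$. Thus big jumps and exponential tilting occur together in the region where [7] gives super-polynomial decay.

**Remark 3 (Hawkes Processes).** For the Hawkes clusters of [7, 8], the $B_{k\leftarrow j}$ are independent mixed Poisson variables, so Assumption 1 is automatic. Assumption 3 holds when the excitation rates have regularly varying densities [22]. Uniformity in $r$ makes Theorem 3.1 a local large deviation theorem for sums of any number of clusters. The process may be sub-critical, critical or super-critical.

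**Remark 4 (Comparison with [7]).** Grouping the trees in (3.1) by the depths of their vertices gives the sum over "types" in [7]. So $\mathbf C_i^J$ is the measure in (1.2). The counterexample in [7, Appendix B] has $d=2$, $i=1$, $\alpha_1>2$ and $\alpha_2>2\alpha_1$, and its event is $\{|W_2|>cu\}$ for a constant $c$. Only a lower bound is proved there. For any $\alpha_2>2$, Theorem 3.3(i) gives

$$
\mathbf P(|W_2|>u)\sim\bar s_{1,l^*(2)}\bar F_2(u)+\bar s_{1,l^*(1)}\,\mathbf E|Z_2(1)|^{2\alpha_1}\,\bar F_1\Big(\frac{u^2}{\sum_j\bar s_{1,j}\operatorname{Var}B_{2\leftarrow j}}\Big).
$$

**Remark 5 (Scope).** Independence of the offspring coordinates is assumed in [7] and is essential for (2.3). Assumption 3 and the condition $p_{kj}(0)p_{kj}(1)>0$ are not imposed in [7]. We do not decide (3.2) at the boundary $\alpha(J)=\alpha_c$.

### 3.2 Proof Strategy

Lemma 2.1 replaces the branching process by $d$ independent row sums. For a single ancestor, the determinant in Good's formula vanishes to leading order, so its entries cannot simply be replaced by their limits. The tree sum has no cancellations, and relative errors pass through it. Theorem 3.1 therefore reduces to the asymptotics of $\mathbf P(Y_k=v_k)$ and $\bar K_{kj}$, which are given in Proposition 4.2.

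Without Assumption 3, the point probabilities in the upper zone can be irregular. Their averages are still regular, and Proposition 4.1 bounds them by integrable functions of $y_k$ alone. This yields Theorem 3.2, together with a product bound on each dyadic range of the total size. Summing these bounds identifies two competing sizes for a deviation of order $u$. One is $u$ itself. The other is the size $b_j(u)$ at which ordinary fluctuations of $W_j$ reach $u$. Their comparison gives Theorem 3.3.

## 4 Proofs of the Theorems, Two Key Propositions and a Lemma

### 4.1 Proofs of the Main Results

When discussing one row we drop the index $k$. We write $\xi_j=B_{k\leftarrow j}$, $\zeta_j=\xi_j-m_j$ and $P_n(v)=\mathbf P(Y(n)=v)$. The largest summand of $Y(n)$ is $\xi^*$. Set

$$
V_n(x)=\sum_jn_j\mathbf E[\xi_j^2;\xi_j\le x],\qquad U_n(x)=\sum_jn_j\mathbf P(\xi_j>x).
$$

Fix $\gamma\in(1,2)$ below all $\alpha_{kj}$, and $\kappa$ above all $\alpha_{kj}$. Apply Potter's bounds and Karamata's theorem to each $j$ and sum. For all $n$ and $1\le x\le x'$, this gives

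$$
V_n(x')\le C(x'/x)^{2-\gamma}V_n(x),\qquad U_n(x')\ge c(x'/x)^{-\kappa}U_n(x),\tag{4.1}
$$

$$
x\sum_jn_j\mathbf E[\xi_j;\xi_j>x]\le Cx^2U_n(x)\le C'V_n(x).\tag{4.2}
$$

Call $(n,a)$ *admissible* if $\eta a^2\le V_n(a)\le a^2/\eta$, for a fixed $\eta>0$ on which constants may depend. Admissibility implies $\|n\|\le Ca^2$. Since $V_{e_j}(a)\le Ca$, it is preserved for large $a$, with a smaller $\eta$, when we remove boundedly many summands or replace $n$ by $\lfloor n/2\rfloor$ or $\lceil n/2\rceil$. The definitions of $\tau_j,\sigma,f,m_j^*$ make sense with any admissible $a$, and $\sigma\asymp a$.

**Proposition 4.1.** *Let Assumptions 1 and 2 hold, and fix $C_0>0$ and $\epsilon\in(0,1]$. Let $(n,a)$ be admissible with $a$ large. Let $v\in\mathbb Z$ and $y\in\mathbb R$ satisfy $|v-\mathbf EY(n)-y|\le C_0$, and put $t=y/a$. Then*

*(i) $P_n(v)\le Ca^{-1}(1+|t|)^{-\gamma}$;*

*(ii) $P_n(v)\le Ca^{-1}e^{t/2}$ if $t\le0$;*

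*(iii) $\mathbf P(Y(n)=v,\ \xi^*\le\epsilon y)\le Ca^{-1}t^{-1/(4\epsilon)}$ if $t\ge1$.*

**Proposition 4.2.** *Let Assumptions 1 and 2 hold. Consider a sequence of admissible pairs $(n,a)$ with $a\to\infty$, and integers $v\ge0$. Put $y=v-\mathbf EY(n)$ and $t=y/a$. Suppose that*

*(a) $t\to-\infty$, or (b) $t$ is bounded, or (c) $t\to\infty$ and Assumption 3 holds.*

*Define $f$ and $m_j^*$ by the formulas for the lower, central or upper zone, respectively. Then*

$$
P_n(v)\sim f,\qquad \mathbf E[K_j(n)\mid Y(n)=v]=(1+o(1))\,n_jm_j^*\quad\text{for all }j.
$$

Let $\mathcal B_N=\{N\le\|S_i\|<2N\}$. We call these events *blocks*.

**Lemma 4.3.** *Let Assumptions 1, 2 and 4 hold, and fix $\rho\ge1$. For large $N$, all $L\subseteq[d]$, all signs $\varepsilon_l\in\{\pm1\}$ and all $u_l\ge1$,*

$$
\mathbf P\big(\mathcal B_N,\ \varepsilon_lW_l>u_l\ \forall l\in L\big)\le e^{-cN}+\frac CN\prod_{l\in L}\pi_l,\qquad
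\pi_l=\Big(1\wedge\frac{a_l(N)}{u_l}\Big)^{\rho}+\mathbb 1\{\varepsilon_l=1\}N\bar F_l(u_l).
$$

These three statements are proved in Sections 4.2–4.4.

*Proof of Theorem 3.1.* We have $V_n(a_k(n))=a_k(n)^2$ and $a_k(n)\ge c\|n\|^{1/2}$ for large $\|n\|$. Proposition 4.2 holds along every sequence, so it holds uniformly in the following sense. For fixed $R$, its relative errors in the central zone vanish as $N\to\infty$. In the other two zones they vanish as $R,N\to\infty$.

The polynomial $\Delta_L$ has non-negative coefficients and degree at most $d$. If all these relative errors are at most $\epsilon<1$, Lemma 2.1 places $\mathbf P(S^r=n)/Q_R(r,n)$ between $(1-\epsilon)^{2d}$ and $(1+\epsilon)^{2d}$. ∎

To pass from sums to integrals, let $n(y)$ be the coordinatewise integer part of $(I-M)^{-1}(y+e_i)$, for $y\in\mathbb R^d$. Each lattice point corresponds to a cell of volume $\det(I-M)$. With $n=n(y)$ and $v=n-e_i$,

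$$
|v_k-\mathbf EY_k(n)-y_k|\le C_0\qquad\text{for all }k.\tag{4.3}
$$

*Proof of Theorem 3.2.* Let $\chi$ be continuous with compact support. Write $a_k=a_k(N)$, $w_k=y_k/N$ for $k\in J$, and $z_k=y_k/a_k$ for $k\notin J$. Then

$$
\mathbf E\chi(W^{J,N})=\frac1{\det(I-M)}\int\big(\chi(w,z)+o(1)\big)\,\mathbf P(S_i=n(y))\,dy,\tag{4.4}
$$

where $(w,z)$ ranges over a fixed compact box. On this box $n/N=x+o(1)$ uniformly, where $x=x(w)$ stays in a compact subset of $(0,\infty)^d$. By Lemma 2.1,

$$
\mathbf P(S_i=n)=\frac{1+o(1)}{N\prod_jx_j}\sum_{\mathsf T}\prod_k\mathbf E[\psi_k;Y_k=v_k].\tag{4.5}
$$

The sum runs over trees in which only $i$ is mapped to $0$. Here $\psi_i=1$, and $\psi_k=K_{k,\mathsf T(k)}/N$ for $k\ne i$. Each $\psi_k$ is bounded on $\{Y_k=v_k\}$. Define

$$
K^w_{k0}=\delta_{ki},\qquad K^w_{kj}=m_{kj}x_j+w_k\mathbb 1\{k\in J,\ j=l^*(k)\},\tag{4.6}
$$

and let $g_k^x$ be the density of $Z_{\alpha_k}(\upsilon_k\cdot x)$.

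For $k\notin J$, we have $\tau_{kj}=\upsilon_{kj}x_j+o(1)$. Proposition 4.2(b) therefore gives

$$
\mathbf E[\psi_k;Y_k=v_k]=a_k^{-1}\big(K^w_{k,\mathsf T(k)}\,g_k^x(z_k)+o(1)\big).\tag{4.7}
$$

For $k\in J$ and fixed $R\ge1$, we claim that

$$
\mathbf E[\psi_k;Y_k=v_k]=\frac N{a_k}\sum_{b:\,|b-y_k|\le Ra_k}p_{k,l^*(k)}(b)\Big(x_{l^*(k)}K^w_{k,\mathsf T(k)}\,g_k^x\Big(\frac{y_k-b}{a_k}\Big)+o(1)\Big)+O(\mathcal E_k(y_k)).\tag{4.8}
$$

The error $\mathcal E_k$ does not depend on the other coordinates of $y$, and its integral is at most $(CR^{1-\gamma}+o(1))N\bar F_k(N)$.

To prove this, let $\mathcal N$ count the summands of $Y_k$ within $Ra_k$ of $y_k$. Expand $\mathbf E[\psi_k\mathcal N;Y_k=v_k]$ according to the parent type $l$ and the value $b$ of such a summand. Apply Proposition 4.2(b) to the remaining summands. The terms with $l=l^*(k)$ form the main term of (4.8). The other terms are bounded by functions of $y_k$ with integral $o(N\bar F_k(N))$.

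Next, $|1-\mathcal N|\le\mathbb 1\{\mathcal N=0\}+\mathcal N(\mathcal N-1)$. Two such summands force the others to deviate downwards by order $N$. By Proposition 4.1(ii), the last term contributes $O(N^2e^{-cN/a_k})$. For small $\epsilon$, parts (i) and (iii) of that proposition give

$$
\mathbf P(\mathcal N=0,Y_k=v_k)\le N^{-\alpha_k-2}+\frac{CN}{a_k}\sum_l\sum_{b>\epsilon y_k,\ |b-y_k|>Ra_k}p_{kl}(b)\Big(1+\frac{|y_k-b|}{a_k}\Big)^{-\gamma}.
$$

Integrating over $y_k\asymp N$ proves the claim.

By Proposition 4.1(i), the main term of (4.8) is bounded by a function of $y_k$ with integral at most $CN\bar F_k(N)$, where $C$ does not depend on $R$. So the errors contribute at most $(CR^{1-\gamma}+o(1))\lambda_J(N)$ to (4.4).

In the main terms, substitute $y_k=b_k+a_k\omega_k$ for $k\in J$, so that $w_k=b_k/N+o(1)$. The measures $\bar F_k(N)^{-1}\sum_bp_{k,l^*(k)}(b)\delta_{b/N}$ converge vaguely to $\nu_k$. Let $N\to\infty$ and then $R\to\infty$. The $\omega_k$-integrals tend to one, and

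$$
\frac{\mathbf E\chi(W^{J,N})}{\lambda_J(N)}\to\int\chi(w,z)\,\frac{\Delta_{[d]}(K^w)\prod_{k\in J}x_{l^*(k)}}{\det(I-M)\prod_jx_j}\prod_{k\in J}\nu_k(dw_k)\prod_{k\notin J}g_k^x(z_k)\,dz_k .
$$

By Lemma A.1, the fraction equals $h_{i,J}(w)$. ∎

*Proof of Theorem 3.3.* We have $W_l\le\|S_i\|$, $|W_l|\le C\|S_i\|$ and $S_i\le(I-M)^{-1}(W^++e_i)$. Hence there is $\delta_0>0$ such that, for large $N$, some $W_k$ exceeds $\delta_0N$ on $\mathcal B_N$. We then say that $k$ *leads*. For large $\rho$, Lemma 4.3 gives

$$
\mathbf P\big(\mathcal B_N,\ k\text{ leads},\ \varepsilon_lW_l>u_l\ \forall l\in L\big)\le e^{-cN}+C\bar F_k(N)\prod_{l\in L\setminus\{k\}}\pi_l .\tag{4.9}
$$

For $0<\delta<R$, $R'\ge1$ and $l\notin J$, it also gives

$$
\limsup_{N\to\infty}\frac{\mathbf P\big(W_k>\delta N\ \forall k\in J,\ \|S_i\|\le RN,\ |W_l|>R'a_l(N)\big)}{\lambda_J(N)}\le\frac{C_{\delta,R}}{R'} .\tag{4.10}
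$$

All blocks below have $N\ge cu$, so the terms $e^{-cN}$ are negligible.

**Part (i).** Fix a sign $\varepsilon$ and put $b=b_j(u)$. Split $\{\varepsilon W_j>u\}$ over the blocks $N=2^mb$, $m\in\mathbb Z$. For a leader $k\ne j$, (4.9) and Potter's bounds show that, for large $\rho$, block $m$ contributes at most

$$
C2^{-|m|}\bar F_k(b)+C\mathbb 1\{\varepsilon=1\}\,N\bar F_k(N)\bar F_j(u).\tag{4.11}
$$

The second terms sum to $o(\bar F_j(u))$. If $\varepsilon=1$ and $\alpha_j<2$, the first terms and $E_j(u)$ are also $o(\bar F_j(u))$, because $\alpha_k\beta_j>\alpha_j$.

In the other cases, (4.10) and (4.11) allow us to restrict $W^{\{k\},b}$ to a compact box. The additional error is an arbitrarily small multiple of $\bar F_k(b)$. For large $u$, these restricted events are disjoint for different $k$. Since $h_{i,\{k\}}=\bar s_{i,l^*(k)}$, Theorem 3.2 shows that the coefficient of $\bar F_k(b)$ is

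$$
\bar s_{i,l^*(k)}\int\mathbf P\big(\varepsilon Z_{\alpha_j}(w\,\upsilon_j\cdot\bar s_k)>1\big)\,\nu_k(dw)
=\bar s_{i,l^*(k)}(\upsilon_j\cdot\bar s_k)^{\alpha_k}\,\mathbf E\big[(Z_{\alpha_j}(1)^-)^{\alpha_k\beta_j}\big].
$$

We used self-similarity and, for $\varepsilon=1$, the symmetry of Brownian motion. The moment is finite because $Z_{\alpha_j}$ has no negative jumps. These terms add up to $E_j(u)$.

The index $j$ can lead only if $\varepsilon=1$. In that case the blocks with $N\ge Ru$ contribute $O(\bar F_j(Ru))$. On the remaining blocks, apply (4.10) and Theorem 3.2 with $J=\{j\}$ and $N=u$, and let $R\to\infty$. This gives $\bar s_{i,l^*(j)}\bar F_j(u)$. The corresponding restricted event is disjoint from the previous ones because $b/u\to\infty$.

**Part (ii).** We first show that, for each $\epsilon>0$ and non-empty $L$,

$$
\mathbf P\big(W_l>u\ \forall l\in L,\ \|S_i\|\ge Ru\big)\le CR^{-c}\lambda_L(u)+Cu^{\epsilon-\alpha_c}\tag{4.12}
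$$

for $R\ge1$ and large $u$. Use the blocks $N=2^pRu$, $p\ge0$, and fix a leader $k$. Put $m=|L\setminus\{k\}|$ and $N_k=u^{\beta-\epsilon'}$, where $\beta=\min_{l\ne k}\beta_l$ and $\epsilon'>0$ is small. The blocks with $N>N_k$ contribute $O(\bar F_k(N_k))$.

For $u\le N\le N_k$ and $l\ne k$, the ratio $a_l(N)/u$ is at most a negative power of $u$. For large $\rho$ we thus have $\pi_l\le2N\bar F_l(u)\le2$. By (4.9), such a block contributes at most

$$
C\bar F_k(N)N^m\prod_{l\in L\setminus\{k\}}\bar F_l(u).
$$

If $m<\alpha_k$, these terms sum to at most $CR^{-c}\lambda_{L\cup\{k\}}(u)\le CR^{-c}\lambda_L(u)$. If $m\ge\alpha_k$, each of the $O(\log u)$ terms is at most $Cu^{\epsilon'}$ times its value at $N=N_k$, and that value is $O(\bar F_k(N_k))$. Since $\alpha_k\beta\ge\alpha_c$, taking $\epsilon'$ small proves (4.12).

Now let $A$ be at positive distance from $\mathbb R^d_\leqslant(J)$. On $\{\min_lW_l\ge-\delta u\}$, the point $S_i/u$ lies within $C\delta+o(1)$ of $\mathbb R^d(L)$, where $L=\{l:W_l>\delta u\}$. For small $\delta$, the event $S_i\in uA$ then forces $L=J$ or $\alpha(L)>\alpha(J)$.

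Recall that $\alpha(J)<\alpha_c$. By part (i), $\mathbf P(\min_lW_l<-\delta u)=o(\lambda_J(u))$. By (4.12), the sets $L$ with $\alpha(L)>\alpha(J)$ also contribute $o(\lambda_J(u))$, and $\mathbf P(S_i\in uA)=O(\lambda_J(u))$. By (4.10) and (4.12), we may restrict $W^{J,u}$ to a compact box, losing an arbitrarily small multiple of $\lambda_J(u)$.

On that box, $S_i/u=x((W_k/u)_{k\in J})+o(1)$ uniformly. Theorem 3.2 and the portmanteau theorem give the inequalities in (3.2). Applying the lower bound to a small open neighborhood of $\bar A$ shows that $\mathbf C_i^J(\bar A)<\infty$.

**Part (iii).** Take $A=\{x\in\mathbb R_+^d:\min_j((I-M)x)_j<-1\}$. This set is at positive distance from $\mathbb R^d([d])$, which contains $\mathbb R^d_\leqslant(J)$ and supports $\mathbf C_i^J$. By part (i), $\mathbf P(S_i\in uA)=u^{-\alpha_c+o(1)}$. ∎

### 4.2 Proof of Proposition 4.1

We begin with a version of Gnedenko's local limit argument that applies to tilted laws.

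**Lemma 4.4.** *Let $H\ge1$ and $\varsigma^2=V_n(H)\ge\eta H^2$. Let $\tilde Y$ be a sum of independent $\mathbb Z_+$-valued variables, $n_j$ of which have a mass function $\tilde p_j$ with $\tilde p_j\ge\eta p_j$ on $[0,H]$. Then $\sup_v\mathbf P(\tilde Y=v)\le C/\varsigma$.*

*If, along a sequence, $\varsigma'\asymp\varsigma\to\infty$ and $(\tilde Y-b)/\varsigma'$ converges weakly, then the limit has a continuous density $g$, and*

$$
\sup_v\big|\varsigma'\mathbf P(\tilde Y=v)-g\big((v-b)/\varsigma'\big)\big|\to0 .
$$

*Proof.* The characteristic function $\varphi_j$ of $\tilde p_j$ satisfies

$$
1-|\varphi_j(\omega)|^2\ge2\tilde p_j(0)\sum_x\tilde p_j(x)(1-\cos\omega x).
$$

Hence, for $|\omega|\le\pi$, the characteristic function $\varphi$ of $\tilde Y$ satisfies

$$
|\varphi(\omega)|\le\exp\Big(-\frac{2\omega^2}{\pi^2}\sum_jn_j\tilde p_j(0)\sum_{x\le\pi/|\omega|}x^2\tilde p_j(x)\Big).\tag{4.13}
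$$

This inequality holds for arbitrary $\tilde p_j$. Under our hypothesis, its right side is at most $\exp(-c\omega^2V_n(H\wedge\pi/|\omega|))$. By (4.1) and $\varsigma\ge cH$,

$$
|\varphi(\omega/\varsigma)|\le e^{-c\min\{\omega^2,|\omega|\}},\qquad|\omega|\le\pi\varsigma .
$$

Fourier inversion and dominated convergence give both claims. ∎

*Proof of Proposition 4.1.* We split the sum into halves, a device used for local bounds in [9]. Take independent halves with $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$ summands. By Lemma 4.4 with $H=a$, each has point probabilities at most $C/a$. This settles $|t|\le1$.

For $|t|>1$, one of the centered halves must deviate by at least $(|y|-C_0)/2$ in the direction of $y$. We condition on that half, denoted by $\hat Y$, and bound the point probability of the other half by $C/a$. It remains to bound the tails of $\hat Y$.

By (4.2),

$$
\log\mathbf Ee^{-\hat Y/a}\le\sum_jn_j\mathbf E\min\{\xi_j^2/a^2,\xi_j/a\}\le C.
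$$

Markov's inequality gives (ii).

For (iii), take $h=\epsilon y$ and $\theta=(\log t)/(2h)$. Then

$$
\mathbf E[e^{\theta\xi_j};\xi_j\le h]\le1+\theta m_j+\theta^2t^{1/2}\mathbf E[\xi_j^2;\xi_j\le y].
$$

By (4.1), $\theta^2t^{1/2}V_n(y)\le C(\log t)^2t^{1/2-\gamma}\le C$. So the probability that $\hat Y\ge(y-C_0)/2$ with all its summands at most $h$ is at most $Ce^{-\theta y/2}=Ct^{-1/(4\epsilon)}$.

Taking $\epsilon=1/8$ gives

$$
\mathbf P\big(\hat Y\ge(y-C_0)/2\big)\le U_n(y/8)+Ct^{-2}\le Ct^{-\gamma}.
$$

Together with (ii), this proves (i). ∎

### 4.3 Proof of Proposition 4.2

We may pass to subsequences. For the conditional means, assume $n_j\ge1$ and use

$$
\mathbf E[K_j;Y=v]=n_j\sum_{x\ge0}xp_j(x)P_{n-e_j}(v-x).\tag{4.14}
$$

**Case (b).** The classical description of domains of attraction [13, Section XVII.5] gives, for fixed $\omega\neq0$,

$$
\log\mathbf Ee^{\mathrm i\omega\zeta_j/a}\sim a^{-2}\mathbf E[\zeta_j^2;\xi_j\le a]\,\log\mathbf Ee^{\mathrm i\omega Z_{\alpha_{kj}}(1)} .
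$$

We may assume that $(\tau_j)_j$ converges to a non-zero vector $\tau^\infty$. Then $(Y-\mathbf EY)/a$ converges weakly to the law with density $g_k(\tau^\infty,\cdot)$. Lemma 4.4 gives $P_n(v)\sim f\asymp1/a$.

The same argument applies to $n-e_j$. Thus $P_{n-e_j}(v-x)/P_n(v)$ is bounded uniformly in $x$ and tends to one for each fixed $x$. Dominated convergence in (4.14) finishes this case.

**Case (a).** The case $v=0$ is exact, so let $v\ge1$. Tilt the summands to $\tilde p_j(x)=e^{\theta x-\Lambda_j(\theta)}p_j(x)$. Under the tilted law, $Y$ has mean $v$ and variance $D$. Writing $\tilde P_n$ for its mass function, we have

$$
P_n(v)=e^{\sum_jn_j\Lambda_j(\theta)-\theta v}\tilde P_n(v),\qquad
\mathbf E[K_j\mid Y=v]=n_j\sum_xx\tilde p_j(x)\frac{\tilde P_{n-e_j}(v-x)}{\tilde P_n(v)} .\tag{4.15}
$$

Suppose first that $\theta$ is bounded, and put $H=\max\{1,1/|\theta|\}$. By (4.2),

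$$
|y|=\sum_jn_j\big(m_j-\Lambda_j'(\theta)\big)\le\sum_jn_j\mathbf E[\xi_j(1-e^{\theta\xi_j})]\le CV_n(H)/H .
$$

If $H\ge ca$ along a subsequence, then (4.1) gives $|y|\le Ca$, a contradiction. Hence $H=o(a)$, and $V_n(H)/H^2\ge c(a/H)^\gamma\to\infty$.

Splitting at $H$ and using (4.2) gives

$$
\sum_jn_j\sum_xx^p\tilde p_j(x)\le CH^{p-2}V_n(H),\qquad p=2,3.
$$

Also $D\ge\sum_jn_j\tilde p_j(0)\sum_xx^2\tilde p_j(x)\ge cV_n(H)$. Lyapunov's condition therefore holds. Lemma 4.4 and Stirling's formula give

$$
\tilde P_n(v)\sim(2\pi D)^{-1/2}\sim D^De^{-D}/\Gamma(D+1).
$$

Removing one summand changes the mean by $O(1)$ and the variance by $o(D)$. So the ratio in (4.15) is bounded and tends to one for fixed $x$. Since $\tilde p_j\le Cp_j$ and $\Lambda_j'(\theta)\ge c$, the sum in (4.15) is asymptotic to $\Lambda_j'(\theta)$.

Suppose next that $\theta\to-\infty$. The first three moments of $\tilde p_j$ are then all asymptotic to $\tilde p_j(1)$, which tends to zero. Hence $D\sim v$.

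If $v\to\infty$, Lyapunov's condition holds and (4.13) gives $|\varphi(\omega)|\le e^{-cv\omega^2}$. The local central limit theorem follows as in Lemma 4.4. If $v$ is constant, the tilted sum converges to a Poisson variable with mean $v$. In both cases $\tilde P_n(v)\sim D^De^{-D}/\Gamma(D+1)$. Moreover, the ratio in (4.15) is bounded and tends to one at $x=1$. Since $\sum_{x\ge2}x\tilde p_j(x)=o(\tilde p_j(1))$, the sum in (4.15) is again asymptotic to $\Lambda_j'(\theta)$.

**Case (c).** Write $f=\Pi+G$, where $\Pi=\sum_jn_jp_j(y)$ and $G$ is the Gaussian term. Put

$$
\epsilon=\frac{\gamma-1}{64\kappa},\qquad h=\epsilon y,\qquad q=U_n(a),\qquad \hat t=y/\sigma\asymp t .
$$

Eventually $h\ge a$. Assumption 3 gives $\Pi\asymp U_n(y)/y$. By (4.1) and (4.2),

$$
ca^{-\kappa}\le q\le C,\qquad \Pi\ge ca^{-1}q\,t^{-\kappa-1}.\tag{4.16}
$$

*Step 1: one large summand.* By the tightness shown in case (b), the probabilities $P_{n-e_j}(v-x)$ with $|x-y|\le\sqrt{ay}$ have total mass tending to one. Let $\psi(x)$ be either $p_j(x)$ or $xp_j(x)$. Then $\psi(x)\sim\psi(y)$ uniformly on that range, and $\psi(x)\le C\psi(y)$ for all $x>h$. Therefore

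$$
\sum_{x>h}\psi(x)P_{n-e_j}(v-x)\sim\psi(y).\tag{4.17}
$$

A union bound gives $\mathbf P(Y=v,\xi^*>h)\le(1+o(1))\Pi$. For the reverse inequality, use the disjoint events in which a specified summand is within $\sqrt{ay}$ of $y$ and all others are at most $h$. The last restriction removes mass at most $U_n(h)\to0$ from the law of the other summands. Hence $\mathbf P(Y=v,\xi^*>h)\sim\Pi$.

*Step 2: no large summand.* We show that

$$
\mathbf P(Y=v,\ \xi^*\le h)=G+o(f).\tag{4.18}
$$

If $q$ is bounded below, both this probability and $G$ are $o(\Pi)$, by Proposition 4.1(iii) and (4.16).

Now assume $q\to0$. Put $\ell=\log(1/q)=O(\log a)$ and $s=\min\{\hat t,8\ell/\hat t\}$. Let

$$
q'=q+a^{-3}\sum_jn_j\mathbf E[|\zeta_j|^3;\xi_j\le a].
$$

By Karamata's theorem, the terms with $\alpha_{kj}<3$ are $O(q)$. The others are $O(a^{-1/2})$, because $n_j\le Ca^2$. Thus $q'\le Cq^{1/(2\kappa)}$.

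For $0\le s'\le2s$ and $\theta=s'/\sigma$, we have $\theta a\le C\sqrt\ell$ and $e^{\theta h}\le q^{-16\epsilon}\le q^{-1/(4\kappa)}$. Use Taylor's formula on $\{\xi_j\le a\}$, and use $\mathbf E\zeta_j=0$ and (4.2) on its complement. This gives

$$
\mathbf E[e^{\theta\zeta_j};\xi_j\le h]=1+\frac{\theta^2}2\mathbf E[\zeta_j^2;\xi_j\le a]+R_j,\qquad
\sum_jn_j|R_j|\le C(1+\theta a)^3e^{\theta h}q'\to0 .
$$

Each quadratic term is $O(\ell/a)$, and their sum with weights $n_j$ is $s'^2/2=O(\ell)$. Taking logarithms gives

$$
\mathbf E\big[e^{s'(Y-\mathbf EY)/\sigma};\ \xi^*\le h\big]=e^{s'^2/2+o(1)}.\tag{4.19}
$$

Tilt to $\tilde p_j(x)\propto e^{sx/\sigma}p_j(x)\mathbb 1\{x\le h\}$. The normalizing constants tend to one, so Lemma 4.4 applies with $H=a$. By (4.19),

$$
\mathbf P(Y=v,\ \xi^*\le h)=e^{-s\hat t+s^2/2+o(1)}\tilde P_n(v).\tag{4.20}
$$

If $\hat t^2\le8\ell$, then $s=\hat t$. Apply (4.19) with $s'=s+z$, $|z|\le1$. It shows that the tilted moment generating function of $(Y-v)/\sigma$ tends to $e^{z^2/2}$. Lemma 4.4 gives $\tilde P_n(v)\sim(\sqrt{2\pi}\sigma)^{-1}$, and (4.18) follows.

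If $\hat t^2>8\ell$, then (4.20) is at most $Ca^{-1}q^4$. The geometric mean of this bound and that of Proposition 4.1(iii) is at most $Ca^{-1}q^2t^{-8\kappa}=o(\Pi)$. Also $G\le Ca^{-1}q^2e^{-\hat t^2/4}=o(\Pi)$. This proves (4.18), and hence $P_n(v)\sim f$.

*Step 3: conditional means.* By (4.17), the terms $x>h$ in the sum in (4.14) add up to $(1+o(1))yp_j(y)$.

Steps 1 and 2 hold along every sequence, so they apply to $(n-e_j,v-x)$ uniformly in $0\le x\le h$. For this pair the deviation is $y-x+m_j$, and $\sigma^2$ decreases by a factor $1-O(1/a)$. Hence

$$
P_{n-e_j}(v-x)\le C\Pi+Ca^{-1}e^{-(y-x)^2/(2\sigma^2)},\qquad 0\le x\le h .\tag{4.21}
$$

If $q$ is bounded below, or if $q\to0$ and $\hat t^2>8\ell$, the last term is uniformly $o(\Pi)$, because $(1-\epsilon)^2\ge3/4$.

In the remaining case, the last term is at most $CGe^{\theta x}$ with $\theta=y/\sigma^2=O(\sqrt{\log a}/a)$. It is therefore $O(G)$ for $x\le1/\theta$. The larger values of $x$ are negligible, since

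$$
\sum_{1/\theta<x\le h}xp_j(x)e^{\theta x}\le Cq^{-8\epsilon}\theta^{\gamma-1}\le Ca^{(\gamma-1)/8}\theta^{\gamma-1}\to0 .
$$

Also, for fixed $x$, the Gaussian term for $(n-e_j,v-x)$ is asymptotic to $G$, because $\hat t^2/a\to0$.

In every case, $P_{n-e_j}(v-x)=(1+o(1))f-p_j(y)$ for fixed $x$. Dominated convergence now shows that the terms $x\le h$ add up to $(1+o(1))m_jf+O(p_j(y))$. The whole sum in (4.14) is thus asymptotic to $m_jf+yp_j(y)=m_j^*f$. ∎

### 4.4 Proof of Lemma 4.3

Let $N\le\|n\|<2N$, $v=n-e_i$ and $\eta=\frac12\min_{k,j}m_{kj}$. If $n_l<\eta N$ for some $l$, then $v_l-\mathbf EY_l(n)\le-\eta N$. The summands are non-negative with finite means, so Chernoff's bound gives $\mathbf P(Y_l(n)=v_l)\le e^{-cN}$. By Lemma 2.1, these $O(N^d)$ points contribute at most $e^{-cN}$, after decreasing $c$.

For all other $n$, the fraction in (2.3) is at most $C/N$, and $(n,a_k(N))$ is admissible in every row. Take $y$ in the cell of $n$, so that (4.3) holds. Put $a=a_k(N)$ and $\epsilon=1/(4\rho+4)$. Splitting according to whether $\xi^*\le\epsilon y_k$, Proposition 4.1 bounds $\mathbf P(Y_k(n)=v_k)$ by

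$$
\bar f_k(y_k)=\frac Ca\Big(1+\frac{|y_k|}a\Big)^{-\rho-1}+\mathbb 1\{y_k\ge a\}\frac{CN}a\sum_j\sum_{b>\epsilon y_k}p_{kj}(b)\Big(1+\frac{|y_k-b|}a\Big)^{-\gamma}.
$$

Since $\gamma>1$ and $N\bar F_k(a)\le C$, we have, for $u\ge 1/2$,

$$
\int_{\mathbb R}\bar f_k\le C,\qquad\int_{-\infty}^{-u}\bar f_k\le C\Big(1\wedge\frac au\Big)^\rho,\qquad\int_u^\infty\bar f_k\le C\Big(1\wedge\frac au\Big)^\rho+CN\bar F_k(u).
$$

If $u_l\le2C_0$, we drop the constraint on $W_l$, since $\pi_l\ge1$ for large $N$. Otherwise the constraint implies $\varepsilon_ly_l>u_l/2$ throughout the cell. Integrating $CN^{-1}\prod_k\bar f_k(y_k)$ over the resulting product of intervals proves the lemma. ∎

## Appendix A: An Auxiliary Identity

**Lemma A.1.** *With $x=x(w)$ and $K^w$ as in (4.6),*

$$
\frac{\Delta_{[d]}(K^w)\prod_{k\in J}x_{l^*(k)}}{\det(I-M)\prod_jx_j}=h_{i,J}(w).
$$

*Proof.* Put $w_k=0$ for $k\notin J$, and $x^\epsilon=x+\epsilon\bar s_i$. Let $O$ be the matrix with entries $O_{kj}=\mathbb 1\{j=l^*(k)\}w_k/x^\epsilon_j$. Define $K^\epsilon_{kj}=(M+O)_{kj}x_j^\epsilon$ and $K^\epsilon_{k0}=\epsilon\delta_{ki}$. Row $k$ of $K^\epsilon$ sums to $x_k^\epsilon$, so (2.1) gives

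$$
\frac{\Delta_{[d]}(K^\epsilon)}{\prod_jx_j^\epsilon}=\det(I-M-O)=\det(I-M)\det\big(I-O(I-M)^{-1}\big).
$$

The rows of $O$ outside $J$ vanish. After conjugation by $\operatorname{diag}(w_k)_{k\in J}$, the last determinant becomes

$$
\det\Big(\delta_{kl}-\frac{w_l\bar s_{l,l^*(k)}}{x^\epsilon_{l^*(k)}}\Big)_{k,l\in J}=\frac{\Delta_J(H^\epsilon)}{\prod_{k\in J}x^\epsilon_{l^*(k)}},
$$

where $H^\epsilon_{kl}=w_l\bar s_{l,l^*(k)}$ and $H^\epsilon_{k0}=\epsilon\bar s_{i,l^*(k)}$. Here (2.1) applies because row $k$ of $H^\epsilon$ sums to $x^\epsilon_{l^*(k)}$. As $\epsilon\downarrow0$, we have $\Delta_{[d]}(K^\epsilon)/\epsilon\to\Delta_{[d]}(K^w)$ and $\Delta_J(H^\epsilon)/\epsilon\to h_{i,J}(w)$. ∎

## Appendix B: Theorem Tree

- Theorem 3.1
  - Lemma 2.1
  - Proposition 4.2
    - Proposition 4.1 and Lemma 4.4
- Theorem 3.3
  - Theorem 3.2
    - Lemmas 2.1 and A.1, Propositions 4.1 and 4.2(b)
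  - Lemma 4.3
    - Lemma 2.1 and Proposition 4.1
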